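\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The commutant of the adjoint center]{When the commutant of the
adjoint center is the center of the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a Banach lattice $X$, let $Z^*(X)$ be the algebra of adjoints of its
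central operators. Duru, Kitover and Orhon recently found that the commutant
of $Z^*(X)$ is larger than the center $Z(X^*)$ when $X$ is the Marcinkiewicz
space generated by $\log(1+t)$. We solve the two problems posed in their
paper. For a symmetric sequence or function space with the Fatou property,
the two algebras coincide if and only if the space has no complemented copy
of $\ell^1(\omega_1)$. From this we determine all concave functions whose
Marcinkiewicz spaces give a counterexample. For an arbitrary Banach lattice
with a topologically full center we characterize equality in terms of the
norms $\|Sx\|$, $S\in Z(X)$. Finally, every Banach sequence lattice with the
Fatou property embeds as a positively complemented sublattice in one for
which equality holds. Consequently the norm-density condition of Duru,
Kitover and Orhon, which is necessary for equality in the symmetric spaces
above, is not necessary in general.
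\end{abstract}

\maketitle

\section{Introduction}

The ideal center $Z(X)$ of a Banach lattice $X$ consists of the operators
$S$ such that $|Sx|\le\kappa|x|$ for some $\kappa$ and all $x\in X$. Their
adjoints form a subalgebra $Z^*(X)$ of the commutative algebra $Z(X^*)$, so
the commutant $(Z^*(X))^{\com}$, taken in $L(X^*)$, contains $Z(X^*)$. This
paper is about the equality
\begin{equation}\label{e:E}\tag{E}
(Z^*(X))^{\com}=Z(X^*).
\end{equation}
Arenson proved \eqref{e:E} for lattices with a topological order
unit~\cite[Theorem~9.11(1)]{AAK}. Whether a topologically full center
suffices remained open~\cite[Remark~4]{Or} until Duru, Kitover and
Orhon~\cite[Theorem~5.1]{DKO} showed that \eqref{e:E} fails for the
Marcinkiewicz sequence space $m_\psi$ with $\psi(t)=\log(1+t)$. They also
proved \eqref{e:E} for Orlicz spaces~\cite[Theorem~7.9]{DKO}, and for every
Banach lattice satisfying the norm-density condition
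\begin{equation}\label{e:D}\tag{D}
P\theta\in\overline{\{S^*\theta:\ S\in Z(X)\}}\quad
\text{for all $0\le\theta\in X^*$ and all band projections $P$ of $X^*$}
\end{equation}
\cite[Theorem~6.8]{DKO}. They asked for a characterization of \eqref{e:E},
and whether \eqref{e:E} implies \eqref{e:D}~\cite[Problem~8.1]{DKO}. They
also asked which Marcinkiewicz spaces
satisfy~\eqref{e:E}~\cite[Problem~8.2]{DKO}.

We answer these questions. Our first theorem finds all counterexamples among
the symmetric (rearrangement invariant) spaces with the Fatou property. Here
$\omega_1$ is the first uncountable cardinal and $\cc$ is the cardinality of
the continuum.

\begin{introthm}\label{ti:sym}
Let $X$ be a symmetric space on $\N$, $(0,1)$ or $(0,\infty)$ with the Fatou
property. The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ satisfies \eqref{e:E};
\item $X$ satisfies \eqref{e:D};
\item no complemented subspace of $X$ is isomorphic to $\ell^1(\omega_1)$;
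\item no complemented subspace of $X$ is isomorphic to $\ell^1(\cc)$.
\end{enumerate}
\end{introthm}

Within this class, then, \eqref{e:E} depends only on the isomorphism type of
the Banach space $X$. For Marcinkiewicz spaces the criterion can be read off
the generating function. Let $\psi:[0,\infty)\to[0,\infty)$ be concave, with
$\psi(0)=0$ and $\psi(t)>0$ for $t>0$. Continuity at $0$ is not assumed.
Consider the conditions
\begin{align}
\psi(0+)&=0&&\text{and}&\liminf_{t\downarrow0}\psi(2t)/\psi(t)&=1,
\label{e:S0}\tag{S$_0$}\\
\psi(\infty)&=\infty&&\text{and}&\liminf_{t\to\infty}\psi(2t)/\psi(t)&=1.
\label{e:Sinf}\tag{S$_\infty$}
\end{align}

\begin{introthm}\label{ti:marc}
Equality \eqref{e:E} fails
\begin{enumerate}[(a)]
\item for $m_\psi$ if and only if \eqref{e:Sinf} holds;
\item for $M_\psi(0,1)$ if and only if \eqref{e:S0} holds;
\item for $M_\psi(0,\infty)$ if and only if \eqref{e:S0} or \eqref{e:Sinf}
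holds.
\end{enumerate}
\end{introthm}

In particular, both questions at the end of~\cite[Problem~8.2]{DKO} have
positive answers. For general lattices we have the following
characterization. Theorem~\ref{t:crit} also gives a version that does not
involve the bidual.

\begin{introthm}\label{ti:crit}
A Banach lattice $X$ with a topologically full center satisfies \eqref{e:E}
if and only if, for all $0\le x\in X$ and $F\in X^{**}$,
\[
\|S^{**}F\|\le\|Sx\|\ \text{ for all }S\in Z(X)
\qquad\Longrightarrow\qquad|F|\le x .
\]
If \eqref{e:E} fails, then $(Z^*(X))^{\com}$ contains a positive operator
that is not central.
\end{introthm}

Conditions (b), (c) and (d) of Theorem~\ref{ti:sym} turn out to be
equivalent for every Banach function space with the Fatou property over a
separable measure (Theorem~\ref{t:tree}). One might therefore expect that
symmetry is superfluous in Theorem~\ref{ti:sym}. It is not.

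\begin{introthm}\label{ti:embed}
For every Banach sequence lattice $Y$ with the Fatou property there is a
Banach sequence lattice $X$ with the Fatou property that satisfies
\eqref{e:E} and has a positively complemented sublattice lattice isomorphic
to $Y$. In particular, \eqref{e:E} does not imply \eqref{e:D}, even for
sequence lattices with the Fatou property.
\end{introthm}

Thus \eqref{e:E} cannot be characterized in this class by forbidding
subspaces or sublattices, complemented or not.

Several ingredients have precedents. Functionals of countable type, and the
order structure of the duals of Marcinkiewicz spaces, were studied by
Lozanovskii~\cite{Lo74,Lo76}. Proposition~\ref{p:count} is a lattice
relative of Rosenthal's results on $c_0(\Gamma)$ in dual spaces~\cite{Ro},
and we claim no novelty for it. The extraction of a tree in
Theorem~\ref{t:tree} adapts the Cantor scheme method of Stegall~\cite{St};
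for complemented copies of $\ell^1(\Gamma)$ in dual spaces see Hagler and
Stegall~\cite{HS}. Conditions \eqref{e:S0} and \eqref{e:Sinf} are known to
govern the existence of symmetric functionals~\cite{DPSS}, and the same
lower limits decide the Grothendieck property~\cite{PS}. The space in
Theorem~\ref{ti:embed} is modelled on the $J$-method of real
interpolation~\cite[Chapter~3]{BL}.

Section~\ref{s:crit} contains the proof of Theorem~\ref{ti:crit}, and
Section~\ref{s:D} is devoted to condition \eqref{e:D}.
Theorems~\ref{ti:sym}, \ref{ti:marc} and~\ref{ti:embed} are proved in
Sections~\ref{s:sym}, \ref{s:marc} and~\ref{s:embed}, respectively. Two
remaining questions are stated in Section~\ref{s:problems}.

\section{Preliminaries}\label{s:prelim}

We work with real scalars and use the terminology of~\cite{AB,MN}. Nothing is
lost by this: taking real and imaginary parts of operators shows that a
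lattice satisfies \eqref{e:E} exactly when its complexification does. We
regard $X$ as a sublattice of $X^{**}$, and write $I_x$ for the closed ideal
generated by $x$. The center is \emph{topologically full} if
$\overline{Z(X)x}=I_x$ for every $x\ge0$.

\subsection{The center}
The following facts are standard; see~\cite[Section~2.3]{AB},
\cite[Section~3.1]{MN} and~\cite[Sections~1 and~2]{Or}.
\begin{enumerate}[(Z1)]
\item $Z(X)$ is isometrically isomorphic, as an algebra and a lattice, to a
space $C(K)$, and $|Sx|=|S||x|$ for $S\in Z(X)$. The map $S\mapsto S^*$ is a
lattice homomorphism into $Z(X^*)$. Central operators leave ideals invariant,
and band projections are central.
\item Let $X$ be Dedekind complete. If $0\le u\le x$, then $u=Sx$ for some
$S\in Z(X)$ with $0\le S\le I$; hence $Z(X)$ is topologically full. A bounded
operator on $X$ commuting with all band projections is central.
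\end{enumerate}

\subsection{Functionals carried by a vector}
For $0\le x\in X$ put
\[
N_x=\{\varphi\in X^*:\ |\varphi|(x)=0\},\qquad C_x=(N_x)^d .
\]
Thus $N_x$ is the annihilator of $I_x$, and $X^*=C_x\oplus N_x$ is a band
decomposition. The band projection $\Pi_x$ onto $C_x$ is given by
\begin{equation}\label{e:Pi}
(\Pi_x\theta)(y)=\sup_n\theta(y\wedge nx)\qquad(\theta\ge0,\ y\ge0).
\end{equation}
Restriction to $I_x$ is a lattice isometry of $C_x$ onto $(I_x)^*$; see, for
instance, Step~1 in the proof of~\cite[Proposition~6.1]{DKO}. We say that
the elements of $C_x$ are \emph{carried by $x$}.

A \emph{disjoint family} will always mean a family of pairwise disjoint
nonzero positive elements. A disjoint family $(\varphi_i)$ in $X^*$ is order
bounded if and only if its finite sums are bounded in norm. In that case the
series $\sum_i\varphi_i(x)$ converges absolutely for each $x$ and defines
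the supremum of the family. In particular, for each $x$, only countably many
of the numbers $\varphi_i(x)$ are nonzero.

\begin{lemma}\label{l:few}
If $\varphi\ge0$ is carried by some vector, and $(\varphi_i)$ is any
disjoint family in $X^*$, then $\varphi\perp\varphi_i$ for all but countably
many $i$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_x$. Then $\sum_i(\varphi\wedge\varphi_i)(x)\le\varphi(x)$.
So for all but countably many $i$ we have $\varphi\wedge\varphi_i\in N_x\cap
C_x=\{0\}$.
\end{proof}

\subsection{Banach function spaces}
A \emph{Banach function space} over a $\sigma$-finite measure space
$(\Omega,\mu)$ is an ideal $X$ of $L^0(\mu)$ with a complete lattice norm
that contains a strictly positive function. If $\mu$ is the counting measure
on a countable set, we speak of a \emph{Banach sequence lattice}. A Banach
function space is Dedekind complete, and its center consists of the
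multiplications $M_g$, $g\in L^\infty(\mu)$. We abbreviate $M_g^*\varphi$ to
$g\varphi$, and call $\varphi$ \emph{concentrated on} $A$ if
$1_A\varphi=\varphi$. Functionals concentrated on disjoint sets are disjoint.

The space $X$ has the \emph{Fatou property} if $0\le x_k\uparrow x$ a.e.\ and
$\sup_k\|x_k\|<\infty$ imply $x\in X$ and $\|x\|=\sup_k\|x_k\|$. The K\"othe
dual $X'\subseteq X^*$ is then norming~\cite[Proposition~1.b.18]{LT}, so its
unit ball is weak$^*$ dense in that of $X^*$. The measure $\mu$ is
\emph{separable} if $L^0(\mu)$ is separable for convergence in measure with
respect to an equivalent probability measure.

\begin{lemma}\label{l:disj}
Let $X$ be a Banach function space, let $\varphi_1,\dots,\varphi_k\in X^*_+$
be pairwise disjoint, and let $f_1,\dots,f_k\in X_+$ and $\eps>0$. There are
pairwise disjoint sets $G_i$ with
$\varphi_i(1_{G_i}f_i)>\varphi_i(f_i)-\eps$ for all $i$.
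\end{lemma}

\begin{proof}
Put $f=\sum_jf_j$ and $\chi_i=\sum_{j\ne i}\varphi_j$. Since
$(\varphi_i\wedge\chi_i)(f)=0$, there is $0\le u_i\le f$ with
$\varphi_i(f-u_i)+\chi_i(u_i)<\eps/(2k)$. For $A_i=\{u_i>f/2\}$ this gives
$\varphi_i(1_{\Omega\setminus A_i}f)+\chi_i(1_{A_i}f)<\eps/k$. The sets
$G_i=A_i\setminus\bigcup_{j\ne i}A_j$ are pairwise disjoint, and
$\varphi_i(1_{\Omega\setminus G_i}f)<\eps$.
\end{proof}

\section{A necessary and sufficient condition for
$Z(X^*)=(Z^*(X))^{\com}$}\label{s:crit}

For $0\le x\in X$ let
\[
K(x)=\{F\in X^{**}:\ \|S^{**}F\|\le\|Sx\|\text{ for all }S\in Z(X)\}.
\]
By (Z1) this is a solid set, so it contains the order interval $[-x,x]$ of
$X^{**}$. The next result contains Theorem~\ref{ti:crit}.

\begin{theorem}\label{t:crit}
For a Banach lattice $X$ with a topologically full center the following are
equivalent:
\begin{enumerate}[(a)]
\item $X$ satisfies \eqref{e:E};
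\item every positive operator in $(Z^*(X))^{\com}$ is central;
\item $|F|\le x$ whenever $0\le x\in X$ and $F\in K(x)$;
\item for all $0\le x\in X$ and $0\le\varphi\in X^*$,
\[
\varphi(x)=\inf_{\mathcal F}\ \sup\{\varphi(z):\ z\in X,\
\|Sz\|\le\|Sx\|\text{ for all }S\in\mathcal F\},
\]
where $\mathcal F$ runs over the nonempty finite sets of invertible elements
of $Z(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $F\in K(x)$; we may assume $F\ge0$. The formula
$V(Sx)=S^{**}F$ defines a linear contraction on $Z(X)x$. By topological
fullness it extends to a contraction $V:I_x\to X^{**}$. By (Z1),
\[
|V(Sx)|=|S|^{**}F=V(|S|x)=V|Sx| .
\]
By continuity $|Vy|=V|y|$ for all $y\in I_x$, so $V$ is positive. Likewise
$V(Sy)=S^{**}Vy$ for $y\in I_x$ and $S\in Z(X)$.

For $\varphi\in X^*$ let $T\varphi$ be the unique element of $C_x$ such that
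\[
(T\varphi)(y)=(Vy)(\varphi)\qquad(y\in I_x).
\]
Then $T$ is a positive contraction on $X^*$. For $S\in Z(X)$, the
functionals $TS^*\varphi$ and $S^*T\varphi$ belong to $C_x$, and both take
the value $(V(Sy))(\varphi)$ at $y\in I_x$. Hence they are equal. By (b),
$T$ is central, and so $T\le I$. Therefore
$F(\varphi)=(T\varphi)(x)\le\varphi(x)$ for every $\varphi\ge0$.

(c)$\Rightarrow$(a). Let $T\in(Z^*(X))^{\com}$ with $\|T\|\le1$, and let
$x\ge0$. Since $S^{**}T^*x=T^*Sx$ for $S\in Z(X)$, we have $T^*x\in K(x)$.
Thus $|T^*x|\le x$, and $|(T\varphi)(x)|\le|\varphi|(x)$ for all $\varphi\in
X^*$. As $x\ge0$ is arbitrary, $|T\varphi|\le|\varphi|$.

(c)$\Leftrightarrow$(d). We may assume $x\ne0$. For $\mathcal F$ as in (d),
the expression $\max_{S\in\mathcal F}\|Sz\|/\|Sx\|$ is an equivalent norm on
$X$. It is induced by an embedding into a finite $\ell^\infty$-sum of copies
of $X$. Taking the second adjoint of this embedding, we see that the unit
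ball of the bidual norm is
\[
K_{\mathcal F}=\{F\in X^{**}:\ \|S^{**}F\|\le\|Sx\|
\text{ for all }S\in\mathcal F\}.
\]
By Goldstine's theorem the supremum in (d) is the maximum of $\varphi$ on
$K_{\mathcal F}$. The sets $K_{\mathcal F}$ are weak$^*$ compact and
directed downward. Their intersection is $K(x)$, because $|S|+\eps I$ is
invertible for all $S\in Z(X)$ and $\eps>0$. So the right-hand side in (d)
equals $\max\{F(\varphi):F\in K(x)\}$. Since $K(x)$ is solid and contains
$x$, the equivalence follows.
\end{proof}

All our examples of failure of \eqref{e:E} come from the following
consequence. It plays the role of~\cite[Theorem~3.1]{DKO}.

\begin{corollary}\label{c:fail}
Let $X$ be a Banach function space, $x\in X_+$ and $\chi,\theta\in X^*_+$.
Suppose that $\chi(x)>0$, that $\theta(x)=0$, and that $\|1_A\theta\|\ge1$
for every set $A$ with $\chi(1_Ax)>0$. Then \eqref{e:E} fails.
\end{corollary}

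\begin{proof}
If $\chi(1_Ax)>0$, choose $z_A\ge0$ supported in $A$ with $\|z_A\|\le2$ and
$\theta(z_A)=1$; otherwise let $z_A=0$. For a finite measurable partition
$\mathcal P$ of $\Omega$ put
\[
z_{\mathcal P}=\sum_{A\in\mathcal P}\chi(1_Ax)\,z_A .
\]
Then $\theta(z_{\mathcal P})=\chi(x)$. If $g$ is constant on each member of
$\mathcal P$, then
\[
\|gz_{\mathcal P}\|\le2\chi(|g|x)\le2\|\chi\|\,\|gx\| .
\]
In particular the net $(z_{\mathcal P})$, directed by refinement, is bounded.
Let $F\in X^{**}$ be a weak$^*$ cluster point. Then
$\|M_g^{**}F\|\le2\|\chi\|\,\|gx\|$ for all $g$ with finitely many values,
and by density for all $g\in L^\infty$. So $F/(2\|\chi\|)\in K(x)$. But
$F(\theta)=\chi(x)>0$ while $\theta(x)=0$, so Theorem~\ref{t:crit}(c) fails.
\end{proof}

\section{The norm-density condition and copies of $\ell^1(\omega_1)$}
\label{s:D}

\subsection{Duals of countable type}

\begin{proposition}\label{p:count}
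For a Banach lattice $X$ the following are equivalent:
\begin{enumerate}[(a)]
\item every element of $X^*$ is carried by some vector;
\item every order bounded disjoint family in $X^*$ is countable;
\item $X$ has no complemented subspace isomorphic to $\ell^1(\omega_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{l:few}, applied to an upper bound of the family, gives
(a)$\Rightarrow$(b).

(b)$\Rightarrow$(a). Suppose that no vector carries $\theta\ge0$. We choose
$x_\alpha\ge0$ and $0<\theta_\alpha\le\theta$ by recursion on
$\alpha<\omega_1$. The countably many vectors $x_\beta$, $\beta<\alpha$, lie
in $I_w$ for some $w\ge0$. The functional $\theta'=(I-\Pi_w)\theta$ is
nonzero. Choose $x_\alpha$ with $\theta'(x_\alpha)>0$ and put
$\theta_\alpha=\Pi_{x_\alpha}\theta'$. For $\beta<\alpha$ we have
$\theta_\alpha\in N_{x_\beta}$ and $\theta_\beta\in C_{x_\beta}$. So
$(\theta_\alpha)$ is a disjoint family, contrary to (b).

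(c)$\Rightarrow$(b). Suppose that (b) fails. After passing to a subfamily
and rescaling, we have a disjoint family $(\theta_\alpha)_{\alpha<\omega_1}$,
a functional $\theta$ and vectors $x_\alpha$ such that
\begin{equation}\label{e:system}
0\le\theta_\alpha\le\theta,\qquad x_\alpha\ge0,\qquad\|x_\alpha\|\le1,
\qquad\theta_\alpha(x_\alpha)>1 .
\end{equation}
For each $\beta$ choose a finite set
$J_\beta\subseteq\omega_1\setminus\{\beta\}$ with
$\sum_{\alpha\notin J_\beta\cup\{\beta\}}\theta_\alpha(x_\beta)\le1/2$.
L\'az\'ar's free set theorem~\cite{La} provides an uncountable
$\Gamma\subseteq\omega_1$ with $J_\beta\cap\Gamma=\emptyset$ for all
$\beta\in\Gamma$. Consider the bounded operators $\ell^1(\Gamma)\to X$,
$e_\beta\mapsto x_\beta$, and $X\to\ell^1(\Gamma)$,
$x\mapsto(\theta_\alpha(x))_{\alpha\in\Gamma}$. Their composition on
$\ell^1(\Gamma)$ is a diagonal operator with entries greater than $1$ plus
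an operator of norm at most $1/2$. It is therefore invertible, and (c) fails.

(a) and (b)$\Rightarrow$(c). Suppose that $R:X\to\ell^1(\omega_1)$ is a
bounded surjection, with coordinate functionals $f_\gamma\ne0$. Let $x\ge0$.
The ideal generated by $x$, with its order unit norm, is a space $C(K)$.
Every operator from $C(K)$ into a weakly sequentially complete space is
weakly compact~\cite{Pe}. By the Schur property, $R[-x,x]$ is relatively
norm compact. Hence $f_\gamma\in N_x$ for all but countably many $\gamma$.

Using (a), we can now choose $\gamma(\alpha)$ and $x_\alpha$,
$\alpha<\omega_1$, so that $f_{\gamma(\alpha)}$ is carried by $x_\alpha$ and
lies in $N_{x_\beta}$ for all $\beta<\alpha$. The functionals
$|f_{\gamma(\alpha)}|$ form a disjoint family, whose finite sums satisfy
$\|\sum|f_{\gamma(\alpha)}|\,\|=\|\sum f_{\gamma(\alpha)}\|\le\|R\|$. This
contradicts (b).
\end{proof}

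\subsection{A positive result}

\begin{lemma}\label{l:ekeland}
Let $X$ be a Dedekind complete Banach lattice, let $\theta_1,\theta_2\ge0$
be disjoint functionals carried by $x$, and let $\eps>0$. There is $S\in
Z(X)$ with $0\le S\le I$, $\|(I-S^*)\theta_1\|\le\eps$ and
$\|S^*\theta_2\|\le\eps$.
\end{lemma}

\begin{proof}
Put $\varphi=\theta_1-\theta_2$, so that $\varphi^+=\theta_1$ and
$\varphi^-=\theta_2$. The function $\varphi$ is bounded and continuous on
the complete metric space $[0,x]\subseteq X$. Ekeland's variational
principle~\cite{Ek} gives $u\in[0,x]$ with
\[
\varphi(v)-\varphi(u)\le\eps\|v-u\|\qquad(0\le v\le x).
\]
Taking $v=u-w$, we get $-\varphi(w)\le\eps\|w\|$ for $0\le w\le u$. For such
$w$ it follows that
\[
\theta_2(w)=\sup\{-\varphi(w'):\ 0\le w'\le w\}\le\eps\|w\| .
\]
By homogeneity the same bound holds whenever $0\le w\le nu$, $n\in\N$.
Taking $v=u+w$ we get, in the same way, $\theta_1(w)\le\eps\|w\|$ for $0\le
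w\le n(x-u)$.

By (Z2) choose $0\le S\le I$ with $Sx=u$. Let $y\ge0$. Since
$S^*\theta_2\in C_x$ and $S(y\wedge nx)\le nu$, formula \eqref{e:Pi} gives
\[
(S^*\theta_2)(y)=\sup_n\theta_2\bigl(S(y\wedge nx)\bigr)\le\eps\|y\| .
\]
The same argument with $I-S$ and $x-u$ gives the other estimate.
\end{proof}

Part (a) of the next theorem is a form of Arenson's
theorem~\cite[Theorem~9.11(1)]{AAK}. Its deduction from the lemma follows
the proof of~\cite[Theorem~6.8]{DKO}.

\begin{theorem}\label{t:pos}
Let $X$ be a Dedekind complete Banach lattice.
\begin{enumerate}[(a)]
\item If $T\in(Z^*(X))^{\com}$ and $x\ge0$, then $\Pi_xT\Pi_x$ is central.
\item If $X$ has no complemented subspace isomorphic to $\ell^1(\omega_1)$,
then $X$ satisfies \eqref{e:D} and \eqref{e:E}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\le\theta\in C_x$ and let $P$ be a band projection of $X^*$. Apply
Lemma~\ref{l:ekeland} to $P\theta$ and $(I-P)\theta$ with $\eps=1/n$, and
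call the resulting operator $S_n$. If $|\eta|\le\theta$, then
\begin{equation}\label{e:approx}
\|S_n^*\eta-P\eta\|=\|S_n^*(I-P)\eta-(I-S_n^*)P\eta\|\le2/n .
\end{equation}

(a) The operator $R=\Pi_xT\Pi_x$ commutes with $Z^*(X)$. For $\varphi\in
C_x$, use \eqref{e:approx} with $\theta=|\varphi|+|R\varphi|$ to obtain
$RP\varphi=\lim_nRS_n^*\varphi=\lim_nS_n^*R\varphi=PR\varphi$. On $N_x$ both
$RP$ and $PR$ vanish. So $R$ is central by (Z2).

(b) By Proposition~\ref{p:count}, every $\theta\ge0$ lies in some $C_x$, and
\eqref{e:approx} gives \eqref{e:D}. Let $T\in(Z^*(X))^{\com}$ and
$\varphi\in X^*$, and let $x$ carry $|\varphi|+|T\varphi|$. By (a),
$|T\varphi|=|\Pi_xT\Pi_x\varphi|\le\|T\|\,|\varphi|$.
\end{proof}

\begin{remark}
The dual of an Orlicz space is the sum of two bands, a function space over a
$\sigma$-finite measure and an AL-space~\cite[Lemma~7.1]{DKO}. In each of
them order bounded disjoint families are countable. So Orlicz spaces satisfy
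\eqref{e:D}, which strengthens~\cite[Theorem~7.9]{DKO}.
\end{remark}

\subsection{Trees}
Let $\D$ be the set of finite words in the letters $0$ and $1$, including
the empty word. We write $|s|$ for the length of $s$, $s^-$ for $s$ without
its last letter, and $r\preceq s$ if $r$ is an initial segment of $s$. For
$b\in\{0,1\}^\N$, $b|n$ is the initial segment of length $n$.

A \emph{tree} in a Banach function space $X$ consists of pairwise disjoint
sets $E_s$ and functions $u_s\in X_+$, $h_s\in X'_+$ supported in $E_s$
($s\in\D$), such that
\[
\int u_sh_s\,d\mu=1,\qquad
\sup_{s\in\D}\Bigl\|\sum_{r\preceq s}u_r\Bigr\|_X<\infty,\qquad
\sup_{n\ge0}\Bigl\|\sum_{|s|=n}h_s\Bigr\|_{X'}<\infty .
\]

\begin{theorem}\label{t:tree}
Let $X$ be a Banach function space with the Fatou property over a separable
measure. The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ has a complemented subspace isomorphic to $\ell^1(\omega_1)$;
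\item there is a tree in $X$;
\item $X^*$ contains an order bounded disjoint family of cardinality $\cc$;
\item $X$ has a complemented subspace isomorphic to $\ell^1(\cc)$;
\item \eqref{e:D} fails.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Fix a strictly positive $e\in X$ and a probability
measure $\nu$ equivalent to $\mu$.

\emph{Step 1: a set without isolated points.} By Proposition~\ref{p:count}
we have a system \eqref{e:system}. After discarding countably many indices,
$\theta_\alpha(e)=0$ for all $\alpha$. A given vector $x$ occurs only
finitely often among the $x_\alpha$, since
$\sum_\alpha\theta_\alpha(x)<\infty$. So we may assume that the $x_\alpha$
are distinct. They form an uncountable subset of the separable metric space
$L^0(\nu)$. Keeping only its condensation points, we may assume that this
set has no isolated points for convergence in measure.

\emph{Step 2: the induction.} For $n=0,1,\dots$ we choose distinct indices
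$\alpha(s)$ and pairwise disjoint sets $G_s$ ($|s|=n$), a function $H_n\in
X'_+$ with $\|H_n\|\le\|\theta\|$, and $\delta_n>0$. With
$x_s=x_{\alpha(s)}$, they are to satisfy:
\begin{enumerate}[(i)]
\item $x_s\ge2e$ on $G_s$, and $\int_{G_s\setminus B}x_sH_n\,d\mu>1$
whenever $\nu(B)\le\delta_n$;
\item for $n\ge1$, the set
$B_n=\bigcup_{|s|=n}\bigl(G_s\cup\{|x_s-x_{s^-}|>2^{-n}e\}\bigr)$ has
$\nu(B_n)\le2^{-n}\min_{k<n}\delta_k$.
\end{enumerate}
At stage $n$, Step 1 lets us pick distinct $\alpha(s)$ for which the sets
$\{|x_s-x_{s^-}|>2^{-n}e\}$ have as small a measure as we wish (for $n=0$
any index will do). Lemma~\ref{l:disj} gives pairwise disjoint $G_s$ with
$\theta_{\alpha(s)}(1_{G_s}x_s)>1$. Since $\theta_{\alpha(s)}(e)=0$, this
number does not change when $G_s$ is replaced by $G_s\cap\{x_s>Me\}$. We
make this replacement with $M\ge2$ so large that (ii) holds.

Now $\theta(1_{G_s}x_s)>1$ for all $|s|=n$. By weak$^*$ density there is
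$h\in X'$ with $\|h\|\le\|\theta\|$ and $\int_{G_s}x_sh\,d\mu>1$ for all
$|s|=n$. Put $H_n=|h|$. Absolute continuity of the integral gives
$\delta_n$.

\emph{Step 3: the tree.} For $|s|=n$ let
\[
E_s=G_s\setminus\bigcup_{k>n}B_k,\qquad u_s=1_{E_s}x_s,\qquad
c_s=\int u_sH_n\,d\mu .
\]
The sets $E_s$, $s\in\D$, are pairwise disjoint. By (ii),
$\nu(\bigcup_{k>n}B_k)\le\delta_n$, so $c_s>1$. Put
$h_s=c_s^{-1}1_{E_s}H_n$. Then $\int u_sh_s\,d\mu=1$ and
$\sum_{|s|=n}h_s\le H_n$. If $r\preceq s$, then on $E_r$
\[
|x_s-x_r|\le\sum_{k>|r|}2^{-k}e\le e\le x_r/2 .
\]
Hence $\sum_{r\preceq s}u_r\le2x_s$, which has norm at most $2$.

(b)$\Rightarrow$(c) and (d). Fix a free ultrafilter $\mathcal U$ on $\N$.
For $b\in\{0,1\}^\N$ put
\[
y_b=\sum_{n\ge0}u_{b|n},\qquad
\varphi_b(f)=\lim_{n,\mathcal U}\int fh_{b|n}\,d\mu\quad(f\in X).
\]
By the Fatou property the $y_b$ form a bounded subset of $X$. Clearly
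$\varphi_b(y_b)=1$, and $\varphi_b(y_{b'})=0$ for $b'\ne b$. For every $m$,
$\varphi_b$ is concentrated on $\bigcup_{n\ge m}E_{b|n}$, so the $\varphi_b$
are pairwise disjoint. Finitely many distinct $b$ have distinct initial
segments $b|n$ for large $n$. Hence the finite sums of the $\varphi_b$ have
norm at most $\sup_n\|\sum_{|s|=n}h_s\|$. This proves (c). The operators
$e_b\mapsto y_b$ and $f\mapsto(\varphi_b(f))_b$ factor the identity of
$\ell^1(\cc)$ through $X$, which proves (d).

(c)$\Rightarrow$(e). Let $\theta$ be the sum of the family. The sums of its
subfamilies are $2^\cc$ distinct functionals of the form $P\theta$. Since
$\mu$ is separable, $L^\infty(\mu)$ has at most $\cc$ elements. So the norm
closure of $\{g\theta:g\in L^\infty\}$ has at most $\cc^{\aleph_0}=\cc$
elements, and cannot contain them all.

Finally, (e)$\Rightarrow$(a) is Theorem~\ref{t:pos}(b), and
(d)$\Rightarrow$(a) is trivial.
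\end{proof}

\section{Symmetric spaces}\label{s:sym}

In this section and the next, $\Omega$ is $\N$ with the counting measure, or
$(0,1)$ or $(0,\infty)$ with Lebesgue measure. A Banach function space $X$
on $\Omega$ is \emph{symmetric} if the conditions $x\in X$, $y\in L^0$ and
$\mu\{|y|>t\}\le\mu\{|x|>t\}$ for all $t>0$ imply that $y\in X$ and
$\|y\|\le\|x\|$.

If $G,D\subseteq\Omega$ have the same measure, finite or infinite, there is
a measure preserving isomorphism $\sigma:G\to D$ (modulo null sets). Let
$V_\sigma f$ be equal to $f\circ\sigma$ on $G$ and to $0$ elsewhere. Then
$V_\sigma$ is a contractive lattice homomorphism of $X$, and $V_\sigma
V_{\sigma^{-1}}f=1_Gf$. If $\varphi\ge0$ is concentrated on $G$ and
$D\subseteq A$, we call $V_\sigma^*\varphi$ a \emph{copy of $\varphi$ in
$A$}. It is concentrated on $A$ and has the same norm as $\varphi$. If
$\varphi$ is carried by $y$, then by \eqref{e:Pi} the copy is carried by
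$V_{\sigma^{-1}}y$.

There are only $\cc$ measurable sets modulo null sets. Given $\cc$ disjoint
functionals, we shall place a copy of one of them in each large set, and
apply Corollary~\ref{c:fail} to the sum of the copies. The Fatou property is
not needed for this.

\begin{theorem}\label{t:sym}
Let $X$ be a symmetric space whose dual contains an order bounded disjoint
family of cardinality $\cc$. Then \eqref{e:E} fails.
\end{theorem}

\begin{proof}
\emph{Step 1: large sets.} Let $X_f$ be the ideal of functions in $X$ whose
support has finite measure. We distinguish two cases.
\begin{enumerate}[(I)]
\item $X_f$ is not dense in $X$. Choose a nonzero $\chi\in X^*_+$ vanishing
on $X_f$, and call a set \emph{large} if it has infinite measure.
\item $X_f$ is dense in $X$. Choose any nonzero $\chi\in X^*_+$, and call a
set \emph{large} if it has positive measure.
\end{enumerate}
Fix $x\ge0$ with $\chi(x)>0$. In both cases, $\chi(1_Ax)>0$ implies that $A$
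is large.

\emph{Step 2: normalizing the family.} Let $(\varphi_\xi)_{\xi<\cc}$ be a
disjoint family with upper bound $\eta$, and let $e\in X$ be strictly
positive. Choose $y_\xi\ge0$ with $\varphi_\xi(y_\xi)>0$; in case (II)
choose it in $X_f$. Replacing $\varphi_\xi$ by $\Pi_{y_\xi}\varphi_\xi$, we
may assume that $y_\xi$ carries $\varphi_\xi$. Only countably many
$\varphi_\xi(e)$ are nonzero, and $\cc$ has uncountable cofinality. So, after
passing to a subfamily of cardinality $\cc$ and multiplying by a constant, we
may assume that $\varphi_\xi(e)=0$ and $\|\varphi_\xi\|\ge1$ for all $\xi$.

For $m\in\N$, the positive functional $1_{\{y_\xi\le me\}}\varphi_\xi$ is
carried by $y_\xi$ and vanishes at $y_\xi$, so it is zero. Thus
$\varphi_\xi$ is concentrated on each of the sets $\{y_\xi>me\}$, which
decrease to a null set. In case (II) their measures are positive and tend to
$0$; in particular $\Omega\ne\N$ in that case.

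\emph{Step 3: each $\varphi_\xi$ has $\cc$ pairwise disjoint copies in each
large set $A$.} Let $G_n=\{y_\xi>m_ne\}$, where $m_0<m_1<\cdots$. In case
(II) we choose the $m_n$ so that $\sum_n2^n\mu(G_n)\le\mu(A)$. In either case
there are pairwise disjoint sets $D_s\subseteq A$, $s\in\D$, with
\[
\mu(D_s)=\mu(G_n\setminus G_{n+1})\qquad(|s|=n).
\]
For $b\in\{0,1\}^\N$ let $\sigma_b:G_0\to\bigcup_nD_{b|n}$ be a measure
preserving isomorphism that maps $G_n\setminus G_{n+1}$ onto $D_{b|n}$ for
every $n$. The copy $V_{\sigma_b}^*\varphi_\xi$ is concentrated on
$\bigcup_{n\ge m}D_{b|n}$ for every $m$. Hence distinct $b$ give disjoint
copies.

\emph{Step 4: choosing the copies.} List the large sets, modulo null sets,
as $(A_\xi)_{\xi<\cc}$, so that each occurs uncountably often. By recursion
on $\xi$ we choose a copy
$\widetilde\varphi_\xi=V_{\sigma_\xi}^*\varphi_\xi$ of $\varphi_\xi$ in
$A_\xi$ that is disjoint from all $\widetilde\varphi_\zeta$, $\zeta<\xi$.
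This is possible because, by Lemma~\ref{l:few}, each
$\widetilde\varphi_\zeta$ rules out only countably many of the $\cc$ copies
from Step 3, and there are fewer than $\cc$ ordinals $\zeta<\xi$.

\emph{Step 5: the copies are order bounded.} Let $J$ be a finite set of
indices, $f\in X_+$ and $\eps>0$. Lemma~\ref{l:disj}, applied to the
$\widetilde\varphi_\xi$, gives pairwise disjoint sets $B_\xi$, $\xi\in J$,
such that the functions $f_\xi=V_{\sigma_\xi}(1_{B_\xi}f)$ satisfy
$\varphi_\xi(f_\xi)>\widetilde\varphi_\xi(f)-\eps$. The same lemma, applied
to the $\varphi_\xi$, gives pairwise disjoint sets $B'_\xi$ with
$\varphi_\xi(1_{B'_\xi}f_\xi)>\varphi_\xi(f_\xi)-\eps$. Let $g=\sum_{\xi\in
J}1_{B'_\xi}f_\xi$. For $t>0$,
\[
\mu\{g>t\}\le\sum_{\xi\in J}\mu\{f_\xi>t\}
\le\sum_{\xi\in J}\mu(B_\xi\cap\{f>t\})\le\mu\{f>t\} .
\]
So $\|g\|\le\|f\|$, and
\[
\sum_{\xi\in J}\widetilde\varphi_\xi(f)\le\eta(g)+2\eps\,\#J
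\le\|\eta\|\,\|f\|+2\eps\,\#J .
\]
Letting $\eps\to0$, we obtain $\|\sum_{\xi\in
J}\widetilde\varphi_\xi\|\le\|\eta\|$.

\emph{Step 6: conclusion.} By Step 5, $\widetilde\varphi_\xi(x)=0$ for all
but countably many $\xi$. Let $\theta$ be the sum of those
$\widetilde\varphi_\xi$ that vanish at $x$. Then $\theta(x)=0$. Every large
set $A$ equals $A_\xi$ for some $\xi$ occurring in this sum, so
$\|1_A\theta\|\ge\|\widetilde\varphi_\xi\|\ge1$. Corollary~\ref{c:fail}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:sym}]
Conditions (b), (c) and (d) are equivalent by Theorem~\ref{t:tree}, and they
imply (a) by Theorem~\ref{t:pos}. If they fail, then
Theorem~\ref{t:tree}(c) and Theorem~\ref{t:sym} show that (a) fails.
\end{proof}

The counterexample in~\cite{DKO} is built from positive symmetric
functionals, that is, functionals taking equal values on equimeasurable
positive functions. Equality can also fail in their absence.

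\begin{example}
Partition $\{0,1,2,\dots\}$ into consecutive intervals $J_0,J_1,\dots$ with
$\#J_n=2^n$. For a bounded sequence $x$ with decreasing rearrangement $x^\#$
put
\[
a_k(x)=2^{-k/2}\sum_{r\le2^k}x^\#_r,\qquad
\|x\|=\sup_n\sum_{k\in J_n}a_k(x).
\]
The sequences of finite norm form a symmetric space $X$ with the Fatou
property. Let $s\mapsto k(s)$ map the words of length $n$ bijectively onto
$J_n$. Choose pairwise disjoint sets $E_s$ with $2^{k(s)}$ elements, and let
$u_s=h_s=2^{-k(s)/2}1_{E_s}$. Since $\int|x|h_s\,d\mu\le a_{k(s)}(x)$, the
sums $\sum_{|s|=n}h_s$ have norm at most $1$. Since
$a_k(u_s)=2^{-|k-k(s)|/2}$, we have $\sum_{k\in
J_n}a_k(u_s)\le7\cdot2^{-|n-m|/2}$ for $|s|=m$. So the sums $\sum_{r\preceq
s}u_r$ are bounded. This is a tree, and \eqref{e:E} fails.

On the other hand, let $y$ be a sum of $2^j$ disjoint sequences
equimeasurable with $x\ge0$. Then $a_k(y)\le2^{j/2}a_{\max(k-j,0)}(x)$, and
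$k-j\in J_n$ for all but at most $j$ indices $k\in J_n$. Hence
$\|y\|\le(j+1)2^{j/2}\|x\|$. A positive symmetric functional $\tau$ therefore
satisfies $2^j\tau(x)\le(j+1)2^{j/2}\|\tau\|\,\|x\|$ for all $j$, so
$\tau=0$.
\end{example}

\section{Marcinkiewicz spaces}\label{s:marc}

Let $\psi$ be as in the introduction. Then $\psi$ is nondecreasing and
$\psi(t)/t$ is nonincreasing. The Marcinkiewicz space $M_\psi(\Omega)$ is
defined by the norm
\[
\|x\|=\sup\Bigl\{\frac1{\psi(\mu(A))}\int_A|x|\,d\mu:\
0<\mu(A)<\infty\Bigr\},
\]
and $m_\psi=M_\psi(\N)$. It is symmetric and has the Fatou property. Call
$\psi$ \emph{slow on $\Omega$} if $\Omega$ is an interval and \eqref{e:S0}
holds, or if $\mu(\Omega)=\infty$ and \eqref{e:Sinf} holds. By
Theorems~\ref{ti:sym} and~\ref{t:tree}, \eqref{e:E} fails exactly when there
is a tree. So Theorem~\ref{ti:marc} follows from the next two propositions.

\begin{proposition}
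If $\psi$ is slow on $\Omega$, there is a tree in $M_\psi(\Omega)$.
\end{proposition}

\begin{proof}
\emph{The scales.} By concavity,
$\psi(Nt)-\psi(t)\le(N-1)(\psi(2t)-\psi(t))$ for $N\in\N$. Hence for every
$N$ the inequality $\psi(Nt)\le2\psi(t)$ has arbitrarily small solutions
$t>0$ under \eqref{e:S0}, and arbitrarily large solutions under
\eqref{e:Sinf}. The latter may be taken to be integers: if $t\ge1$ is a
solution for $2N$, then $\lceil t\rceil$ is a solution for $N$.

We can thus choose a strictly monotone sequence $(t_n)_{n\ge0}$ such that
\[
\psi(2^{n+2}t_n)\le2\psi(t_n),
\]
and such that $\psi(t')>2\psi(t)$ for any two neighbouring terms $t<t'$.
Under \eqref{e:S0} we take it decreasing, with $\sum_n2^nt_n\le1$. Under
\eqref{e:Sinf} we take an increasing sequence of integers. For neighbouring
terms $t<t'$ we have $\psi(t')>\psi(4t)$, so $t'>4t$ and
\[
\frac{\psi(t')}{t'}\le\frac{\psi(4t)}{4t}\le\frac12\,\frac{\psi(t)}t .
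\]

\emph{The tree.} Choose pairwise disjoint sets $E_s\subseteq\Omega$ with
$\mu(E_s)=t_{|s|}$, and put
\[
u_s=\frac{\psi(t_n)}{t_n}\,1_{E_s},\qquad h_s=\frac1{\psi(t_n)}\,1_{E_s}
\qquad(|s|=n).
\]
Then $\int u_sh_s\,d\mu=1$ and
$\|\sum_{|s|=n}h_s\|\le\psi(2^nt_n)/\psi(t_n)\le2$. If $\mu(A)=a$, comparison
with two geometric series gives
\[
\int_A\sum_{r\preceq s}u_r\,d\mu\le\sum_{t_n\le a}\psi(t_n)
+a\sum_{t_n>a}\frac{\psi(t_n)}{t_n}\le2\psi(a)+2\psi(a).
\]
So $\|\sum_{r\preceq s}u_r\|\le4$ for all $s$.
\end{proof}

\begin{proposition}
If $\psi$ is not slow on $\Omega$, there is no tree in $M_\psi(\Omega)$.
\end{proposition}

\begin{proof}
Suppose there is one. After rescaling, $\|\sum_nu_{b|n}\|\le1$ for all $b$
and $\|\sum_{|s|=n}h_s\|\le C$ for all $n$. Given $N\in\N$, choose distinct
$b_1,\dots,b_N\in\{0,1\}^\N$ and put
\[
w_m=\sum_{i=1}^N\sum_{n\ge m}u_{b_i|n}.
\]
Then $w_m\downarrow0$ a.e. We consider only $m$ so large that the words
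$b_i|m$ are distinct. Then $w_m$ is a sum of $N$ disjoint elements of the
unit ball, and integration against $\sum_{|s|=m}h_s$ gives $\|w_m\|\ge N/C$.
Fix $0<\eps<1/C$. We shall reach a contradiction by showing that
$\limsup_m\|w_m\|\le\eps N$ if $N$ is large.

For a set $A$ of measure $t\in(0,\infty)$ let
$q_m(A)=\psi(t)^{-1}\int_Aw_m\,d\mu$. Splitting $A$ along the supports of
the $N$ summands and using concavity, we get
\begin{equation}\label{e:jensen}
q_m(A)\le N\,\psi(t/N)/\psi(t).
\end{equation}

\emph{Sets of large measure.} We find an integer $L\ge1$, independent of
$N$, such that for all large $N$ we have
$\limsup_m\sup_{\mu(A)>L}q_m(A)\le\eps N$. If $\Omega=(0,1)$, take $L=1$;
there are no such sets. Let $\mu(\Omega)=\infty$. If $\psi$ is bounded, then
$M_\psi\subseteq L^1$, so $\|w_m\|_{L^1}\to0$ and $L=1$ works again. If
$\psi$ is unbounded, then, as \eqref{e:Sinf} fails, there are $\delta,t_0>0$
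with $\psi(2t)\ge(1+\delta)\psi(t)$ for $t\ge t_0$. Choose $k$ with
$(1+\delta)^{-k}\le\eps$, and an integer $L\ge2^kt_0$. For $N\ge2^k$ and
$t>L$, \eqref{e:jensen} gives $q_m(A)\le\eps N$.

\emph{Sets of measure at most $L$.} Suppose first that $\Omega$ is an
interval and $\psi(0+)=0$. As \eqref{e:S0} fails, $\psi(t/N)/\psi(t)\to0$ as
$N\to\infty$, uniformly on some interval $(0,t_1]$. For $t_1\le t\le L$ this
ratio is at most $\psi(L/N)/\psi(t_1)$, which also tends to $0$. By
\eqref{e:jensen}, if $N$ is large, then $q_m(A)\le\eps N$ whenever
$\mu(A)\le L$.

In the remaining cases there is $c>0$ with $\psi(\mu(A))\ge c$ for every set
$A$ of positive measure. Put $\lambda=\psi(L)/L$. If $y\ge0$ and $\|y\|\le1$,
then $\mu\{y>\lambda\}<L$, since otherwise the integral of $y$ over some set
of measure $L$ would exceed $\psi(L)$. Hence $(y-\lambda)^+\in L^1$. It
follows that $(w_m-\lambda)^+\in L^1$, and
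$\|(w_m-\lambda)^+\|_{L^1}\to0$. For $t=\mu(A)\le L$,
\[
q_m(A)\le\frac{\lambda t}{\psi(t)}+\frac{\|(w_m-\lambda)^+\|_{L^1}}c
\le1+\frac{\|(w_m-\lambda)^+\|_{L^1}}c .
\]
So here it suffices to take $N\ge1/\eps$.
\end{proof}

\begin{remark}
Assume that $\psi(0+)=0$ and $\psi(\infty)=\infty$. De Pagter and
Sukochev~\cite[Theorem~5.6]{PS} proved that $M_\psi(0,\infty)$ is a
Grothendieck space if and only if the lower limits of $\psi(2t)/\psi(t)$ at
$0$ and at $\infty$ both exceed $1$. For these spaces, therefore,
\eqref{e:E} is equivalent to the Grothendieck property.
\end{remark}

\section{Equality without the norm-density condition}\label{s:embed}

Let $Y$ be a Banach sequence lattice on $\N$ with the Fatou property. To
prove Theorem~\ref{ti:embed} we enlarge the center by giving each vector $w$
of a suitable net in $Y$ a variable $\omega_w$ of its own. The norm is
arranged so that a partition according to $\omega_w$ cuts $w$ into very small
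pieces, while the pieces of a positive functional vanishing at $w$ have a
comparatively small sum of norms.

\subsection{The space}
Identify $\R^n$ with the span of the first $n$ unit vectors of $Y$. By
compactness there is a finite set $W_n\subseteq\R^n$ of vectors with strictly
positive coordinates and norm at most $2$, such that every $v\in\R^n$ with
$\|v\|_Y\le1$ satisfies $|v|\le w$ for some $w\in W_n$. Put
\[
\Omega_n=\{1,\dots,16^n\}^{W_n},\qquad
\Delta=\{(n,i,\omega):\ n\in\N,\ 1\le i\le n,\ \omega\in\Omega_n\}.
\]
For a function on $\Omega_n$, let $\E_w$ denote averaging over the single
variable $\omega_w$, and let $\E$ denote averaging over all the variables.

A \emph{weight} is a family $\lambda=(\lambda_{n,w})_{n\in\N,\,w\in W_n}$ of
functions $\lambda_{n,w}:\Omega_n\to[0,\infty)$. We associate with it the
quantities
\[
p(\lambda)=\sup_n\sum_{w\in W_n}\max_\omega\lambda_{n,w}(\omega),\qquad
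q(\lambda)=\sup_n\max_\omega\sum_{w\in W_n}(\E_w\lambda_{n,w})(\omega),
\]
and the function $J\lambda$ on $\Delta$ given by
\[
(J\lambda)(n,i,\omega)=\sum_{w\in W_n}\lambda_{n,w}(\omega)\,w_i .
\]
For $k\ge0$ let $\Lambda_k$ be the set of weights with $p(\lambda)\le8^k$ and
$q(\lambda)\le2^{-k}$. Let $B$ be the set of all $z\in\R^\Delta$ that admit
an estimate
\begin{equation}\label{e:ball}
|z|\le\sum_{k\ge0}a_kJ\lambda^k,\qquad\text{where }\lambda^k\in\Lambda_k,\quad
a_k\ge0,\quad\sum_ka_k^4\le1 .
\end{equation}
Let $X=\bigcup_{r>0}rB$, normed by the Minkowski functional of $B$. Call a
function $x$ on $\Delta$ \emph{basic} if $x(n,i,\omega)=w^n_i$ for some
choice of vectors $w^n\in W_n$, $n\in\N$.

\begin{lemma}\label{l:space}
\begin{enumerate}[(a)]
\item $X$ is a Banach sequence lattice on $\Delta$ with the Fatou property.
Basic functions are strictly positive and belong to $B$.
\item The union of the ideals $I_x$, $x$ basic, is dense in $X$.
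\item There are a bounded lattice homomorphism $\iota:Y\to X$ and a bounded
positive operator $Q:X\to Y$ with $Q\iota=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\Lambda_k$ is convex, and compact for pointwise convergence. Since
$\lambda_{n,w}\le16^n\E_w\lambda_{n,w}$, there are constants $c_n$ with
$(J\lambda)(n,i,\omega)\le c_n2^{-k}$ for all $\lambda\in\Lambda_k$. So at
each point of $\Delta$ the series in \eqref{e:ball} converges uniformly with
respect to $(a_k)$ and $(\lambda^k)$. The sums of these series therefore form
a compact subset of $\R^\Delta$, which is convex because the $\Lambda_k$ are.
Thus $B$ is convex, solid and compact in $\R^\Delta$. It is then the closed
unit ball of a complete lattice norm with the Fatou property.

A basic function equals $J\lambda$, where $\lambda_{n,w}=1$ for $w=w^n$ and
$\lambda_{n,w}=0$ otherwise. This weight lies in $\Lambda_0$.

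(b) If $z\ge0$ satisfies \eqref{e:ball}, then
\begin{equation}\label{e:trunc}
\Bigl\|z-z\wedge\sum_{k\le K}a_kJ\lambda^k\Bigr\|
\le\Bigl(\sum_{k>K}a_k^4\Bigr)^{1/4}\to0\qquad(K\to\infty).
\end{equation}
The finite sum is $J\lambda$ for a weight with $p(\lambda)<\infty$. For each
$n$ the vector $\sum_w(\max_\omega\lambda_{n,w})\,w$ has norm at most
$2p(\lambda)$ in $Y$, so it is at most $2p(\lambda)w^n$ for some $w^n\in
W_n$. Hence $J\lambda\le2p(\lambda)x$ for a basic $x$.

(c) Put $(\iota y)(n,i,\omega)=y_i$. If $\|y\|_Y\le1$, then $|\iota y|$ is
dominated by a basic function, so $\|\iota\|\le1$. For $z\in X$ let
$Q_nz\in\R^n$ have the coordinates $\E z(n,i,\cdot)$. Then
\[
\|Q_nJ\lambda\|_Y\le2\sum_w\E\lambda_{n,w}
=2\,\E\sum_w\E_w\lambda_{n,w}\le2q(\lambda).
\]
So $\|Q_nz\|_Y\le2\sum_k2^{-k}=4$ for $z\in B$. Let $Qz$ be the
coordinatewise limit of $Q_nz$ along a fixed free ultrafilter. By the Fatou
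property of $Y$, $Qz\in Y$ and $\|Qz\|_Y\le4\|z\|$. Clearly $Q\ge0$ and
$Q\iota=I$.
\end{proof}

\subsection{The partitions}

\begin{lemma}\label{l:part}
Let $x$ be basic and $m\in\N$. There are pairwise disjoint sets
$A_l\subseteq\Delta$, $1\le l\le16^m$, whose union has finite complement,
such that
\begin{enumerate}[(a)]
\item $\|1_{A_l}x\|\le8^{-m}$ for every $l$;
\item $\sum_l\|1_{A_l}\varphi\|\le4^m\|\varphi\|$ whenever $0\le\varphi\in
N_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be given by the vectors $w^n$. For $n\ge m$ and $\omega\in\Omega_n$
let $l(\omega)\in\{1,\dots,16^m\}$ be the residue of $\omega_{w^n}$ modulo
$16^m$. Put
\[
A_l=\{(n,i,\omega):\ n\ge m,\ l(\omega)=l\}.
\]

(a) Let $\lambda_{n,w}(\omega)=8^m$ if $n\ge m$, $w=w^n$ and $l(\omega)=l$,
and let $\lambda_{n,w}(\omega)=0$ otherwise. Then $p(\lambda)=8^m$ and
$q(\lambda)=8^m16^{-m}=2^{-m}$. So $8^m1_{A_l}x=J\lambda\in B$.

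(b) Let $0\le z_l\in B$ and $z=\sum_l1_{A_l}z_l$. We must show that
$\varphi(z)\le4^m\|\varphi\|$. By \eqref{e:trunc} we may assume that
\[
z_l\le\sum_{k\le K}a_{l,k}J\lambda^{l,k},\qquad\text{where }
\lambda^{l,k}\in\Lambda_k,\quad a_{l,k}\ge0,\quad\sum_ka_{l,k}^4\le1 .
\]
Put $a_k=\max_la_{l,k}$. Then $(\sum_ka_k^4)^{1/4}\le(16^m)^{1/4}=2^m$.

We glue the weights $\lambda^{l,k}$ along the partition, omitting the
component $w^n$:
\[
\lambda^k_{n,w}(\omega)=
\begin{cases}
\lambda^{l(\omega),k}_{n,w}(\omega)&\text{if }n\ge m\text{ and }w\ne w^n,\\
0&\text{otherwise.}
\end{cases}
\]
Clearly $p(\lambda^k)\le\sum_lp(\lambda^{l,k})\le16^m8^k$. For $w\ne w^n$,
averaging over $\omega_w$ does not change $l(\omega)$. So for $n\ge m$ and a
point $\omega$ with $l(\omega)=l$,
\[
\sum_w(\E_w\lambda^k_{n,w})(\omega)
=\sum_{w\ne w^n}(\E_w\lambda^{l,k}_{n,w})(\omega)\le2^{-k}.
\]
These two estimates say that $2^{-m}\lambda^k\in\Lambda_{k+m}$. Consequently
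\[
z'=\sum_{k\le K}a_kJ\lambda^k\qquad\text{satisfies}\qquad
\|z'\|\le2^m\Bigl(\sum_ka_k^4\Bigr)^{1/4}\le4^m .
\]
The omitted component of $\lambda^{l,k}$ is at most $8^k$, so
$J\lambda^{l,k}\le J\lambda^k+8^kx$ on $A_l$. Hence $z\le z'+(\sum_{k\le
K}8^ka_k)\,x$. Since $\varphi(x)=0$, we conclude that
$\varphi(z)\le\varphi(z')\le4^m\|\varphi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ti:embed}]
By Lemma~\ref{l:space}, $\iota Y$ is a sublattice of $X$ that is lattice
isomorphic to $Y$, and $\iota Q$ is a positive projection onto it.

\emph{$X$ satisfies \eqref{e:E}.} Let $T\in(Z^*(X))^{\com}$, let $x$ be
basic, and let $0\le\varphi\in N_x$. As $x$ is strictly positive, $\varphi$
vanishes on finitely supported functions. So
$\varphi=\sum_l1_{A_l}\varphi$ for the sets of Lemma~\ref{l:part}. Moreover
$T(1_{A_l}\varphi)=1_{A_l}T\varphi$ is concentrated on $A_l$. For $|y|\le x$
we obtain
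\[
|(T\varphi)(y)|\le\sum_l\bigl|\bigl(T(1_{A_l}\varphi)\bigr)(1_{A_l}y)\bigr|
\le\|T\|\sum_l\|1_{A_l}\varphi\|\,\|1_{A_l}x\|
\le2^{-m}\|T\|\,\|\varphi\| .
\]
Since $m$ is arbitrary, $T\varphi\in N_x$. Thus $T$ leaves $N_x$ invariant,
and $\Pi_xT=\Pi_xT\Pi_x$. This operator is central by
Theorem~\ref{t:pos}(a), and its norm is at most $\|T\|$. Hence, for every
$\eta\in X^*$ and $0\le y\in I_x$,
\[
|T\eta|(y)=|\Pi_xT\eta|(y)\le\|T\|\,|\eta|(y).
\]
By Lemma~\ref{l:space}(b), the inequality
$|T\eta|(y)\le\|T\|\,|\eta|(y)$ extends to all $y\in X_+$. So $T$ is central.

\emph{Failure of \eqref{e:D}.} Take $Y=m_\psi$ with $\psi(t)=\log(1+t)$. By
Theorems~\ref{ti:sym} and~\ref{ti:marc}, $Y$ has a complemented copy of
$\ell^1(\cc)$, and then so does $X$. By Theorem~\ref{t:tree}, $X$ fails
\eqref{e:D}.
\end{proof}

\section{Open problems}\label{s:problems}

In the proof of Theorem~\ref{ti:sym} the Fatou property serves to pass from
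$\omega_1$ disjoint functionals to $\cc$ of them. Under the continuum
hypothesis, Proposition~\ref{p:count} and Theorems~\ref{t:pos}
and~\ref{t:sym} therefore prove Theorem~\ref{ti:sym} for all symmetric spaces
on $\N$, $(0,1)$ or $(0,\infty)$.

\begin{problem}
Is it provable in ZFC that \eqref{e:E} fails for every symmetric space, with
or without the Fatou property, that has a complemented copy of
$\ell^1(\omega_1)$?
\end{problem}

\begin{problem}
Does Theorem~\ref{ti:sym} hold over nonseparable atomless probability spaces?
Separability was used in Theorem~\ref{t:tree}, and again in Steps 3 and 4 of
the proof of Theorem~\ref{t:sym}.
\end{problem}

\end{document}
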